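\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PS}{\mathcal{P}_S}
\newcommand{\hx}{\hat{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\Lres}{L_{\mathrm{res}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\AsySPCD}{\textsc{AsySPCD}}

\title{Asynchronous Stochastic Coordinate Descent:\\
The Delay Threshold on Convex Composite Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
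\maketitle

\begin{abstract}
We study the asynchronous proximal coordinate descent algorithm of Liu and
Wright in their inconsistent-read model. Each read may miss any subset of the
last $\tau$ updates, and this subset may depend on the whole history of the
run. They proved linear speedup for $\tau$ of order at most $n^{1/4}$, and
later work reached order $\sqrt n\,\Lmax/\Lres$. We prove that their linear
and sublinear rates hold on every convex composite problem for $\tau$ up to
order $n\Lmax/(L\log\log n)$. Here $\Lmax$, $\Lres$, and $L$ are the
coordinate, restricted, and ordinary Lipschitz constants of the gradient. The
iterated logarithm is necessary: We construct strongly convex problems on
which the error grows exponentially for many epochs when the delay is larger
by a factor $O((\log\log\log n)^2)$. For least squares, logistic regression,
and other losses with a fixed quadratic majorant, the iterated logarithm
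disappears.
\end{abstract}

\section{Introduction}\label{sec:intro}

The problem studied in this paper is
\begin{equation}\label{eq:problem}
\min_{x\in\R^n}\ F(x):=f(x)+g(x),\qquad g(x)=\sum_{i=1}^n g_i((x)_i),
\end{equation}
where $n\ge2$, the function $f:\R^n\to\R$ is convex with Lipschitz gradient,
and each $g_i:\R\to\R\cup\{\infty\}$ is closed, proper, and convex. The LASSO,
sparse logistic regression, and the dual support vector machine without a bias
term all have this form.

In the algorithm \AsySPCD{} of Liu and Wright \cite{LW}, several cores apply
proximal steps to random components of a shared vector without waiting for one
another. A core computes its step from a copy of the vector that may lack some
of the last $\tau$ updates. The delay $\tau$ is typically proportional to the
number of cores. One speaks of \emph{linear speedup} when the bound on the
total number of updates stays within a constant factor of the serial bound.
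The question is how large $\tau$ can be before this property is lost.

In terms of the Lipschitz constants defined below, Liu and Wright obtained
linear speedup for $\tau^2=O(\sqrt n\,\Lmax/\Lres)$. Cheung, Cole, and Tao
\cite{CCT1} extended the range to $\tau=O(\sqrt n\,\Lmax/\Lres)$. Neither
range goes beyond $\sqrt n$. A \emph{synchronous} method, on the other hand,
can update on the order of $n\Lmax/L$ random components of a least-squares
problem at once \cite{Bradley}. This number is never smaller than
$\sqrt n\,\Lmax/\Lres$, and it can be of order $n$. It is natural to expect
that \AsySPCD{} tolerates a delay of order $n\Lmax/L$ on every problem
\eqref{eq:problem}.

We show that this expectation is false, but only just. The worst-case
threshold is
\[
\tau=\frac{n\Lmax}{L\,(\log\log n)^{1+o(1)}}.
\]
Theorem~\ref{thm:main} recovers both rates of \cite{LW}, with the same rate
constants, for $\tau\le c\,n\Lmax/(L\log\log n)$ with an absolute constant
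$c>0$. It also gives a steplength rule for every larger delay.
Theorem~\ref{thm:lower} shows that these rates can fail at a delay only
$O((\log\log\log n)^2)$ times larger. If $f$ has a fixed quadratic majorant,
then the expected range $\tau\le c\,n\Lmax/L$ is correct.

The difficulty is that the missed updates may be selected \emph{after} their
indices and values are known. Their sum is then not a martingale plus a small
drift, so we must control all $2^\tau$ subset sums at once. We do this by
means of two maximal inequalities, Lemmas~\ref{lem:matrix}
and~\ref{lem:general}.

Earlier work is discussed in Section~\ref{sec:related}, and the algorithm and
model in Section~\ref{sec:alg}. Section~\ref{sec:main} states the results,
Section~\ref{sec:examples} applies them to two problem classes, and
Section~\ref{sec:conclusions} lists what remains open. All proofs are in the
appendix.

\subsection*{Notation and Assumption}

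We follow the notation of \cite{LW} where possible.
\begin{itemize}
\item $(x)_i$ and $\nabla_if(x)$ are the $i$th components of $x$ and
$\nabla f(x)$, and $e_i$ is the $i$th unit vector.
\item $\|\cdot\|$ is the Euclidean or spectral norm, and $\log$ is the natural
logarithm.
\item $S$ is the solution set, $\PS$ is the projection onto it, and $F^*$ is
the optimal value.
\item $D(x,y):=f(x)-f(y)-\langle\nabla f(y),x-y\rangle$ is the Bregman
distance.
\item $\ell_n:=\lceil\log_2\log(8n)\rceil$.
\end{itemize}
The objective is \emph{optimally strongly convex} with parameter $l>0$ if
\begin{equation}\label{eq:osc}
F(x)-F^*\ge\frac l2\|x-\PS(x)\|^2\quad\text{for all }x.
\end{equation}

\begin{assumption}\label{ass:S}
$S$ is nonempty, and the starting point $x_0$ is a fixed point of the domain
of $g$.
\end{assumption}

\subsection*{Lipschitz Constants}

Let $\Lmax>0$, $\Lres$, and $L$ be the smallest constants such that, for all
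$x,y\in\R^n$, all $i$, and all $t\in\R$,
\begin{gather*}
|\nabla_if(x+te_i)-\nabla_if(x)|\le\Lmax|t|,\qquad
\|\nabla f(x+te_i)-\nabla f(x)\|\le\Lres|t|,\\
\|\nabla f(x)-\nabla f(y)\|\le L\|x-y\|.
\end{gather*}
As in \cite{CCT1,TSV}, these bounds are imposed on all of $\R^n$, whereas
\cite{LW} imposes its bounds on the domain of $g$. We have
\begin{equation}\label{eq:order}
\Lmax\le\Lres\le L\le\sqrt n\,\Lres,
\end{equation}
where the last inequality follows by changing one component at a time. We
write $\Lambda:=\Lres/\Lmax$. We use the standard inequalities
\cite[Theorem~2.1.5]{Nes04}
\begin{equation}\label{eq:standard}
D(x+te_i,x)\le\tfrac12\Lmax t^2,\qquad
\|\nabla f(x)-\nabla f(y)\|^2\le2L\,D(x,y).
\end{equation}

We say that $f$ has a \emph{fixed quadratic majorant} if there is a positive
semidefinite matrix $M$ with
\begin{equation}\label{eq:M}
D(x,y)\le\tfrac12(x-y)^TM(x-y)\ \text{ for all }x,y,\qquad
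\max_iM_{ii}\le\Lmax,\qquad\|M\|\le L.
\end{equation}
A convex quadratic satisfies \eqref{eq:M} with $M$ equal to its Hessian. The
logistic loss with data matrix $A$ satisfies it with $M=A^TA/4$.
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} remain true if the three
constants are replaced throughout by upper bounds that obey \eqref{eq:order}.

\section{Related Work}\label{sec:related}

For \emph{serial} stochastic coordinate descent, rates governed by $n\Lmax$
go back to Nesterov \cite{Nes12}; see Lu and Xiao \cite{LuXiao} for the
composite case. For \emph{synchronous parallel} methods, Bradley et al.\
\cite{Bradley} identified $n\Lmax/L$ as the useful batch size for
$\ell_1$-regularized least squares and logistic regression. Richt\'arik and
Tak\'a\v c \cite{RT} treated partially separable functions.

Among \emph{asynchronous} methods, Liu et al.\ \cite{LWRBS} allowed
$\tau=O(\sqrt n/\Lambda)$ for $g=0$ and consistent reads. Liu and Wright
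\cite{LW} allowed the square root of this delay for composite problems and
inconsistent reads. The closest work to ours is that of Cheung, Cole, and Tao
\cite{CCT1}, who reached $\tau=O(\sqrt n/\Lambda)$ in the model of \cite{LW}.
They also treat reads that depend on the index being updated, which we do
not. Their companion paper \cite{CCT2} shows that the bound is tight as a
function of $n$ and $\Lambda$, for almost all values of $\Lambda$. There is no
conflict with our results, because the quadratics in \cite{CCT2} become
unstable at a delay of order $n\Lmax/L$. Traor\'e, Salzo, and Villa \cite{TSV}
prove convergence for deterministic delays under the rule
$\gamma(1+2\Lambda\tau/\sqrt n)<2$, with $\gamma$ as in Section~\ref{sec:alg}.

Delays beyond $\sqrt n$ have been obtained in two other settings.
Feyzmahdavian and Johansson \cite{FJ} show that the fixed-point method ARock
\cite{ARock} has near-linear speedup for $\tau=o(n)$. For problem
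\eqref{eq:problem}, the steps of that method are governed by $L$ rather than
$\Lmax$, so its serial bound can be worse by a factor $L/\Lmax$. For positive
definite linear systems with unit diagonal, Carson and Ma \cite{CM} build on
Avron, Druinsky, and Gupta \cite{ADG}. They allow a delay of order $n$ divided
by the largest absolute column sum, for schedules that are independent of the
indices. This column sum is at least $L$, and can be of order $\sqrt n\,L$.

The \emph{dependence of delays on indices} was emphasized by Mania et al.\
\cite{Mania} and by Sun, Hannah, and Yin \cite{SHY}. Leblond, Pedregosa, and
Lacoste-Julien \cite{LPL} introduced the ``after read'' numbering of updates
that we mention below. Alistarh, De Sa, and Konstantinov \cite{ADK} analyzed
stochastic gradient descent against an adaptive scheduler.

We borrow several \emph{techniques}. The Lyapunov function is that of
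\cite{LW}, and stale-gradient errors are charged to earlier progress as in
\cite{CCT1,TSV}. Lemma~\ref{lem:matrix} uses the barrier method of Batson,
Spielman, and Srivastava \cite{BSS}, with the inverse matrix controlled in
expectation as in Cohen, Musco, and Pachocki \cite{CMP}. We run that method
backward in time. Lemma~\ref{lem:general} describes a vector by the times at
which an online learner errs on it, a device from online learning
\cite{BPS,RST}.

\section{Algorithm}\label{sec:alg}

Algorithm~\ref{alg} is the algorithm of \cite{LW}, unchanged. At iteration
$j$, the vector that is read misses the updates in a set $K(j)$:
\begin{equation}\label{eq:read}
\hx_j=x_j-\sum_{d\in K(j)}(x_{d+1}-x_d).
\end{equation}
For a steplength parameter $\gamma>0$, define
\begin{equation}\label{eq:xbar}
\bar x_{j+1}:=\arg\min_z\ \langle\nabla f(\hx_j),z-x_j\rangle
+\frac{\Lmax}{2\gamma}\|z-x_j\|^2+g(z).
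\end{equation}
This problem is separable, and only one component of its solution is computed.

\begin{algorithm}[h]
\caption{\AsySPCD{} \cite{LW}}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $x_0$ and $\gamma$
\FOR{$j=0,1,2,\dotsc$}
\STATE Draw $i(j)$ uniformly from $\{1,\dotsc,n\}$;
\STATE $x_{j+1}\leftarrow x_j+(\bar x_{j+1}-x_j)_{i(j)}\,e_{i(j)}$;
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{assumption}\label{ass:K}
For an integer $\tau\ge1$, we have
$K(j)\subseteq\{\max(j-\tau,0),\dotsc,j-1\}$ for all $j$. There is a
filtration $(\F_j)$ such that $K(j)$ is $\F_j$-measurable, while $i(j)$ is
$\F_{j+1}$-measurable and independent of $\F_j$.
\end{assumption}

The second part is implicit in \cite{LW}, and corresponds to the ``strong
common value'' assumption of \cite{CCT1}. It lets an adversary choose $K(j)$
with full knowledge of $F$ and of $i(0),\dotsc,i(j-1)$.

This freedom matters in practice. If some partial derivatives cost more than
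others, then whether update $d$ has been written by a given time depends on
$i(d)$. The schedule is then not independent of the indices, but
Assumption~\ref{ass:K} can still be enforced. Let each core read $x$ before it
draws its index, and number the updates in the order of the draws \cite{LPL}.
Suppose that writes are atomic, and that either $g=0$ or writes to the same
component occur in the order of their draws. Let $x_j$ include the increments
of updates $0,\dotsc,j-1$, whether or not they have been written. Then the run
is an instance of Algorithm~\ref{alg}, and the second part of
Assumption~\ref{ass:K} holds for every scheduler that cannot foresee future
draws.

\section{Main Results}\label{sec:main}

We measure the delay in units of the synchronous batch size:
\begin{equation}\label{eq:beta}
\beta:=\frac{\tau L}{n\Lmax}.
\end{equation}
The analysis compares the error in the gradient with the recent steps, through
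a bound of the form
\begin{equation}\label{eq:stale}
\E\|\nabla f(x_j)-\nabla f(\hx_j)\|^2\le
\frac{\sigma^2\Lmax^2}{\tau}\sum_{d=\max(j-\tau,0)}^{j-1}
\E\|\bar x_{d+1}-x_d\|^2 .
\end{equation}
The triangle inequality gives $\sigma=\Lambda\tau/\sqrt n$, which is the
source of the $\sqrt n$ in earlier work. That estimate allows the effects of
all missed updates to point in one direction. For convex $f$, we show that no
subset of $\tau$ random updates can be so well aligned unless $L$ is large.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:S} and~\ref{ass:K} hold. Let $\sigma$ be any
one of the numbers
\begin{equation}\label{eq:sigma}
\text{\rm(a) }\ 600\sqrt{\ell_n\beta(1+\beta)},\qquad
\text{\rm(b) }\ \sqrt\beta+\beta\ \text{ if \eqref{eq:M} holds},\qquad
\text{\rm(c) }\ \frac{\Lambda\tau}{\sqrt n}.
\end{equation}
Then \eqref{eq:stale} holds for all $j$. Set $\lambda:=\max(1,\tau/n)$ and
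suppose that
\begin{equation}\label{eq:gamma}
0<\gamma\le\frac1{1+21\sigma}.
\end{equation}
Under optimal strong convexity \eqref{eq:osc}, we have for all $j\ge0$ that
\begin{multline}\label{eq:linear}
\E\|x_j-\PS(x_j)\|^2+\frac{2\gamma\lambda}{\Lmax}(\E F(x_j)-F^*)\\
\le\Bigl(1-\frac{l}{n(\lambda l+\gamma^{-1}\Lmax)}\Bigr)^j
\Bigl(\|x_0-\PS(x_0)\|^2+\frac{2\gamma\lambda}{\Lmax}(F(x_0)-F^*)\Bigr).
\end{multline}
Without \eqref{eq:osc}, we have
\begin{equation}\label{eq:sublinear}
\E F(x_j)-F^*\le
\frac{n\bigl(\Lmax\|x_0-\PS(x_0)\|^2+2\gamma\lambda(F(x_0)-F^*)\bigr)}
{2\gamma(\lambda n+j)}.
\end{equation}
\end{theorem}

For $\tau\le n$ we have $\lambda=1$, and \eqref{eq:linear} and
\eqref{eq:sublinear} are exactly the rates of \cite[Theorem~4.1]{LW}. The gain
is in the steplength condition. Choices (a) and (b) are the contribution of
this paper. Choice (c) is the known estimate, which we include so that the
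theorem also covers the range $\tau=O(\sqrt n/\Lambda)$.

\begin{corollary}\label{cor:main}
Suppose that Assumptions~\ref{ass:S} and~\ref{ass:K} hold and that
\begin{equation}\label{eq:tau}
\tau\le\frac{n\Lmax}{2\cdot10^8\,\ell_nL},
\qquad\text{or that \eqref{eq:M} holds and}\qquad
\tau\le\frac{n\Lmax}{500\,L}.
\end{equation}
Take $\gamma=1/2$, and let $C_0:=\Lmax\|x_0-\PS(x_0)\|^2+F(x_0)-F^*$. Then
\[
\E F(x_j)-F^*\le\frac{nC_0}{n+j},
\]
and under \eqref{eq:osc} we also have
\[
\E F(x_j)-F^*\le\Bigl(1-\frac l{n(l+2\Lmax)}\Bigr)^jC_0 .
\]
\end{corollary}

We have not optimized the numerical constants, and the one in choice (a) makes
that bound an asymptotic statement. If $\beta=o(1/\ell_n)$, then $\gamma$ may
tend to $1$, and the rates tend to those that \eqref{eq:linear} and
\eqref{eq:sublinear} give for the standard serial step $1/\Lmax$.

With the largest steplength in \eqref{eq:gamma}, the right-hand side of
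\eqref{eq:linear} falls by a factor $e$ within
\[
\max(n,\tau)+(1+21\sigma)\,n\Lmax/l
\]
iterations. For a positive definite quadratic with $g=0$, this number is
$O((n\Lmax+\tau L)/l)$. The term $\tau L/l$ cannot be avoided on \emph{any}
such quadratic. This is a simple consequence of the classical stability
criterion of Levin and May \cite{LM}.

\begin{proposition}\label{prop:quad}
Let $F(x)=f(x)=\frac12x^TQx$, where $Q$ is symmetric with extreme eigenvalues
$l>0$ and $L$, and let $\hx_j=x_{\max(j-\tau,0)}$. For every $\gamma>0$ there
is an $x_0\ne0$ such that either $\E F(x_j)$ does not tend to zero, or
$\E F(x_j)\ge F(x_0)/4$ for all $j\le\tau L/(\pi l)$.
\end{proposition}

Thus linear speedup cannot extend beyond $\beta=O(1)$, and it remains to ask
whether the factor $\ell_n$ is needed when \eqref{eq:M} fails. Our second
theorem shows that it is.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. Fix
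$\gamma_0\in(0,1]$. For all sufficiently large $n$, there are a problem
\eqref{eq:problem} in which $g=0$, $f$ is $1$-strongly convex, and
$\Lmax\le290$, a starting point with $F(x_0)-F^*\le1/2$, a delay bound
\begin{equation}\label{eq:taulower}
\tau\le\frac C{\gamma_0^2}\cdot\frac{(\log\log\log n)^2}{\log\log n}
\cdot\frac{n\Lmax}L,
\end{equation}
and an iteration number $j^*\ge n\log^2n$, such that for every
$\gamma\ge\gamma_0$ some schedule satisfying Assumption~\ref{ass:K} gives
\[
\Prob\bigl(F(x_{j^*})-F^*\ge e^{j^*/n}\bigr)\ge1-\frac1{\log n}.
\]
In this schedule, each component of each read is a value that the same
component of $x$ held within the preceding $\tau$ iterations.
\end{theorem}

On these problems the serial method reduces the expected error by a constant
factor in each epoch of $n$ iterations. The asynchronous method runs for at
least $\log^2n$ epochs and ends with an error exponential in their number.

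The two theorems together locate the threshold. Fix $\gamma\in(0,1)$, and
consider the largest $\beta^*$ such that \eqref{eq:linear} and
\eqref{eq:sublinear} hold for all problems and schedules in dimension $n$ with
$\beta<\beta^*$. For large $n$, we have
\[
\frac{c_\gamma}{\log\log n}\le\beta^*\le
\frac{C_\gamma(\log\log\log n)^2}{\log\log n},
\]
with positive constants that depend only on $\gamma$.

\section{Examples}\label{sec:examples}

We report no computations, but compare the bounds on two problem classes.

The experiments of \cite{LW} use $f(x)=\frac12\|Ax-b\|^2$ with an $\ell_1$
regularizer, where $A$ is an $m\times n$ standard Gaussian matrix and $m/n$ is
fixed. With high probability as $n\to\infty$, we have $\Lmax\sim m$ and
$L\sim(\sqrt m+\sqrt n)^2$, so $L/\Lmax$ and $\Lambda$ are bounded. The
admissible delay is of order $n^{1/4}$ by \cite{LW}, of order $n^{1/2}$ by
\cite{CCT1}, and of order $n$ by Corollary~\ref{cor:main}.

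Next let $f(x)=\log\sum_r\exp(a_r^Tx+b_r)$, where each $a_r$ has at most $p$
nonzero entries, all in $[-1,1]$. The Hessian is the covariance of the vectors
$a_r$ under a distribution that varies with $x$. We can therefore use the
bounds $\Lmax=1$, $\Lres=\sqrt p$, and $L=p$. With these constants,
\cite{CCT1} allows a delay of order $\sqrt{n/p}$, while
Corollary~\ref{cor:main} allows order $n/(p\log\log n)$ for every separable
regularizer.

\section{Conclusions}\label{sec:conclusions}

Against a scheduler that knows the whole past, \AsySPCD{} keeps its serial
rates for delays up to order $n\Lmax/(L\log\log n)$. The iterated logarithm
can be removed under \eqref{eq:M} but not in general. Our two bounds on the
threshold differ by a factor $(\log\log\log n)^2$, and we do not know the
exact order. We also do not know whether the growth in
Theorem~\ref{thm:lower}, which lasts for finitely many epochs, can be made to
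last forever. Reads that depend on the index of their own update lie outside
the model of \cite{LW} and outside our results.

\appendix
\section{Proofs of Main Results}

We first prove the two maximal inequalities, and then the results of
Section~\ref{sec:main} in order. Dividing $F$ by $\Lmax$ does not change the
iterates, so in Sections~\ref{app:prelim}--\ref{app:cor} we take $\Lmax=1$.

\subsection{Preliminaries}\label{app:prelim}

Both lemmas use the following setting. We are given a filtration
$\F_1\subseteq\dots\subseteq\F_{m+1}$. For $t=1,\dotsc,m$, the index $i(t)$ is
uniform on $\{1,\dotsc,n\}$ and independent of $\F_t$. Both $i(t)$ and a
weight $w_t\ge0$ are $\F_{t+1}$-measurable, and $w_t$ takes finitely many
values. The number $\beta>0$ satisfies $\beta\ge mL/n$. Define the random set
\[
\mathcal Z:=\Bigl\{\sum_{t=1}^ms_te_{i(t)}:\ |s_t|\le w_t\text{ for all }t\Bigr\}.
\]

\begin{lemma}\label{lem:matrix}
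If $0\preceq M\preceq LI$ and $M_{ii}\le1$ for all $i$, then
\[
\E\max_{u\in\mathcal Z}u^TMu\le(1+\sqrt\beta)^2\,\E\sum_tw_t^2.
\]
\end{lemma}

\begin{proof}
Let $a_i:=M^{1/2}e_i$, $c:=\sqrt\beta$, and $\eta:=L/(nc)$. Then
$\|a_i\|\le1$, $\sum_ia_ia_i^T\preceq LI$, and $m\eta\le c$. Starting from
$P_{m+1}:=I$, define for $t=m,\dotsc,1$
\[
R_t:=(P_{t+1}^{-1}+\eta I)^{-1},\qquad
P_t:=R_t+\frac1cR_ta_{i(t)}a_{i(t)}^TR_t,\qquad
\rho_t:=c+a_{i(t)}^TR_ta_{i(t)}.
\]
All these matrices are positive definite. By the Sherman--Morrison formula,
\[
P_t^{-1}=P_{t+1}^{-1}+\eta I-a_{i(t)}a_{i(t)}^T/\rho_t .
\]
Since $P_1^{-1}\succ0$, summing gives
$\sum_ta_{i(t)}a_{i(t)}^T/\rho_t\preceq(1+c)I$. By the Cauchy--Schwarz
inequality, every $u=\sum_ts_te_{i(t)}\in\mathcal Z$ therefore satisfies
\begin{equation}\label{eq:dom}
u^TMu=\Bigl\|\sum_ts_ta_{i(t)}\Bigr\|^2\le(1+c)\sum_t\rho_tw_t^2 .
\end{equation}

The matrices $R_t$ and $P_{t+1}$ depend only on $i(t+1),\dotsc,i(m)$.
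Averaging over $i(t)$ gives
\[
\E[P_t\mid i(t+1),\dotsc,i(m)]\preceq R_t+\eta R_t^2\preceq P_{t+1}.
\]
For the last step, note that an eigenvalue $p$ of $P_{t+1}$ corresponds to the
eigenvalue $r=p/(1+\eta p)$ of $R_t$, and $r(1+\eta r)\le p$. Hence
$\E R_t\preceq\E P_{t+1}\preceq I$. As $R_t$ is independent of $\F_{t+1}$, it
follows that $\E[\rho_t\mid\F_{t+1}]\le c+1$. Now take expectations in
\eqref{eq:dom}.
\end{proof}

\begin{lemma}\label{lem:general}
Let $h:\R^n\to\R$ be convex, with $h(0)=0$ and $\nabla h(0)=0$. Suppose that
$\nabla h$ has coordinate Lipschitz constant at most $1$ and Lipschitz
constant at most $L$. Then
\[
\E\max_{u\in\mathcal Z}h(u)\le41400\,(1+\beta)\,\ell_n\,\E\sum_tw_t^2 .
\]
\end{lemma}

\begin{proof}
In this proof $D$ is the Bregman distance of $h$, and $\ell:=\ell_n$. For
$u\in\R^n$, write
\[
y:=\nabla h(u),\qquad H:=D(0,u)=\langle y,u\rangle-h(u).
\]
Let $\kappa:=460(1+\beta)\ell$. We construct a random variable $X$, not
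depending on $u$, such that
\begin{equation}\label{eq:dual}
\sum_tw_t|(y)_{i(t)}|\le\kappa H+X\ \text{ for all }u\in\R^n,
\qquad\E X\le90\,\E\sum_tw_t^2 .
\end{equation}
This implies the lemma. Indeed, apply \eqref{eq:dual} to the weights
$\kappa w_t$, and call the resulting variable $X'$. For $u\in\mathcal Z$ we
get
\[
h(u)=\langle y,u\rangle-H\le\sum_tw_t|(y)_{i(t)}|-H\le X'/\kappa,
\]
and $\E X'/\kappa\le90\kappa\,\E\sum_tw_t^2$.

We use the following consequence of \eqref{eq:standard}:
\begin{equation}\label{eq:move}
|\nabla_ih(v)-\nabla_ih(v')|\ge\epsilon\quad\Longrightarrow\quad
\min_\pm D(v\pm\epsilon e_i,v')\le D(v,v')-\epsilon^2/2 .
\end{equation}
With $v=0$ and $v'=u$, it gives $\|y\|_\infty^2\le2H$. We also have
$\|y\|^2\le2LH$ by \eqref{eq:standard}.

\medskip\noindent
\emph{Step 1: Approximations of $y$ with short descriptions.}
Define $v_k$ for $k\in\mathbb Z$ as follows. Set $v_k:=0$ if
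$2^k\ge\|y\|_\infty$. Otherwise start from $v_{k+1}$, and make moves
\eqref{eq:move} with $\epsilon=2^k$ and $v'=u$ until the current point $v_k$
satisfies
\begin{equation}\label{eq:vk}
\|\nabla h(v_k)-y\|_\infty\le2^k .
\end{equation}
Let $\mu_k$ be the number of these moves, and let
$d_k:=D(v_{k+1},u)-D(v_k,u)$. Then $4^k\mu_k\le2d_k$ and $\sum_kd_k\le H$; in
particular, each $\mu_k$ is finite. Set $E_k:=D(v_{k+\ell},v_k)$. By
\eqref{eq:vk},
\begin{align*}
E_k&=D(v_{k+\ell},u)-D(v_k,u)-\langle\nabla h(v_k)-y,\,v_{k+\ell}-v_k\rangle\\
&\le\sum_{a=0}^{\ell-1}\bigl(d_{k+a}+2^k2^{k+a}\mu_{k+a}\bigr)
\le3\sum_{a=0}^{\ell-1}d_{k+a}.
\end{align*}
Therefore
\begin{equation}\label{eq:sumE}
\sum_kE_k\le3\ell H .
\end{equation}

Let $\pi_k$ be the law of the following random point. Start at $0$. In each
round, stop with probability $1/2$, and otherwise add $\pm2^{k+a}e_i$. Here
the sign and $i$ are uniform, and $a\ge\ell$ is chosen with probability
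$2^{\ell-a-1}$. This law does not depend on $u$. The negative logarithm of the
probability of a given move is $\log(8n)+(a-\ell)\log2\le2^a$. The point
$v_{k+\ell}$ is a sum of $\mu_{k+a}$ moves of length $2^{k+a}$ for each
$a\ge\ell$. With $c_k:=\sum_{a\ge\ell}2^a\mu_{k+a}$, we thus have
\begin{equation}\label{eq:prior}
\log\frac1{\pi_k(v_{k+\ell})}\le\log2+c_k,\qquad
\sum_k4^kc_k=\sum_{a\ge\ell}2^{-a}\sum_k4^k\mu_k\le2H .
\end{equation}

\medskip\noindent
\emph{Step 2: Counting large components.}
For $k\in\mathbb Z$ and an integer $p\ge0$, let
\[
T=T_{k,p}:=\{t:2^{k-p-1}<w_t\le2^{k-p}\},\qquad
N_{k,p}:=\#\{t\in T:|(y)_{i(t)}|>5\cdot2^k\}.
\]
For fixed $v\in\R^n$ and $\xi\in\{-1,0,1\}^m$, define
\[
z_1:=v,\qquad z_{t+1}:=z_t+\one[t\in T]\,\xi_t2^ke_{i(t)},\qquad
B_t:=\{i:|\nabla_ih(z_t)|>3\cdot2^k\},
\]
and
\[
Y(v,\xi):=\one[T\ne\emptyset]\,
\exp\sum_{t>\min T}\bigl(\one[i(t)\in B_t]-2|B_t|/n\bigr).
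\]
The set $B_t$ is $\F_t$-measurable, and
\[
\E\bigl[e^{\one[i(t)\in B_t]}\mid\F_t\bigr]=1+(e-1)|B_t|/n\le e^{2|B_t|/n}.
\]
Since $\{\min T=s\}\in\F_{s+1}$, it follows that
$\E Y(v,\xi)\le\Prob(T\ne\emptyset)\le\E|T|$. Let $Y_{k,p}$ be the average of
$Y(v,\xi)$ when $v$ has law $\pi_k$ and, independently, each $\xi_t$ takes the
values $1$ and $-1$ with probability $4^{-p-1}$ each. Then $Y_{k,p}$ does not
depend on $u$, and
\begin{equation}\label{eq:EY}
\E Y_{k,p}\le\E|T_{k,p}| .
\end{equation}

Now fix $u$ and an outcome with $T\ne\emptyset$. We bound $Y_{k,p}$ from below
by one choice of $v$ and $(\xi_t)_{t\in T}$. Take $v=v_{k+\ell}$ and go
through $T$ in order. If
$|\nabla_{i(t)}h(z_t)-\nabla_{i(t)}h(v_k)|>2^k$, choose $\xi_t=\pm1$ as in
\eqref{eq:move} with $v'=v_k$. Otherwise choose $\xi_t=0$. Then
$D(z_t,v_k)\le E_k$ for all $t$, and the number $\zeta$ of nonzero choices is
at most $2\cdot4^{-k}E_k$.

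By \eqref{eq:vk}, every $t$ that is counted in $N_{k,p}$ and has $\xi_t=0$
satisfies $i(t)\in B_t$. Hence
\[
N_{k,p}\le1+\zeta+\log Y(v,\xi)+\frac2n\sum_t|B_t| .
\]
Again by \eqref{eq:vk}, each $i\in B_t$ has either $|(y)_i|>2^k$ or
$|\nabla_ih(z_t)-\nabla_ih(v_k)|>2^k$. With $n_k:=\#\{i:|(y)_i|>2^k\}$, we
obtain from \eqref{eq:standard} that
\[
|B_t|\le n_k+2L\,4^{-k}E_k .
\]
The value $Y(v,\xi)$ depends on $\xi$ only through $(\xi_t)_{t\in T}$, and a
zero entry has probability $1-4^{-p}/2\ge\exp(-4^{-p})$. Therefore
\[
Y_{k,p}\ge\pi_k(v_{k+\ell})\,4^{-(p+1)\zeta}\exp(-4^{-p}|T|)\,Y(v,\xi).
\]
Combine the last three displays with \eqref{eq:prior}, with
$m/n\le\beta/L$, and with $\log Y_{k,p}\le p\log4+4^{-p}Y_{k,p}$. The result
is
\[
N_{k,p}\le2(p+1)+c_k+5(p+1)4^{-k}E_k
+\frac{2\beta}L\bigl(n_k+2L4^{-k}E_k\bigr)+4^{-p}\bigl(|T_{k,p}|+Y_{k,p}\bigr).
\]
This bound is trivially true when $T=\emptyset$.

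We have $N_{k,p}=0$ unless $2^k<\|y\|_\infty$. Summing over these $k$, we find
that $\sum4^k\le\frac43\|y\|_\infty^2\le3H$ and
$\sum4^kn_k\le\frac43\|y\|^2\le3LH$. Together with \eqref{eq:sumE} and
\eqref{eq:prior}, this gives
\begin{equation}\label{eq:count}
\sum_k4^kN_{k,p}\le\bigl(23(p+1)+18\beta\bigr)\ell H+X_p,\qquad
X_p:=\sum_{k\in\mathbb Z}4^{k-p}\bigl(|T_{k,p}|+Y_{k,p}\bigr).
\end{equation}
By \eqref{eq:EY} and the definition of $T_{k,p}$, we have
$\E X_p\le8\,\E\sum_tw_t^2$.

\medskip\noindent
\emph{Step 3: Summing over scales.}
For $\eta\ge0$ and $b\in\mathbb Z$, we have
$\eta\le5\cdot2^b+\sum_{p\ge0}5\cdot2^{b+p}\,\one[\eta>5\cdot2^{b+p}]$. Apply
this with $\eta=|(y)_{i(t)}|$ and $2^{b-1}<w_t\le2^b$, multiply by $w_t$, and
sum over the $t$ with $w_t>0$. We obtain
\[
\sum_tw_t|(y)_{i(t)}|\le10\sum_tw_t^2+5\sum_{p\ge0}2^{-p}\sum_k4^kN_{k,p}.
\]
Since $\sum_p2^{-p}=2$ and $\sum_p(p+1)2^{-p}=4$, inequality \eqref{eq:count}
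now gives \eqref{eq:dual} with $X:=10\sum_tw_t^2+5\sum_p2^{-p}X_p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Each iterate takes finitely many values, all in the domain of $g$, so all the
expectations below are finite. Write
\[
\Delta_j:=\bar x_{j+1}-x_j,\qquad
\varepsilon_j:=\nabla f(x_j)-\nabla f(\hx_j),\qquad
a_j:=\E\|\Delta_j\|^2,\qquad
\bar a_j:=\frac1\tau\sum_{d=j-\tau}^{j-1}a_d,
\]
with $a_d:=0$ for $d<0$. The vectors $x_j$, $\hx_j$, and $\Delta_j$ are
$\F_j$-measurable, so $\E\|x_{j+1}-x_j\|^2=a_j/n$.

We first prove \eqref{eq:stale}, which now reads
$\E\|\varepsilon_j\|^2\le\sigma^2\bar a_j$. Let $j_0:=\max(j-\tau,0)$. Form
the set $\mathcal Z$ from the iterations $d=j_0,\dotsc,j-1$, with weights
$w_d:=\|x_{d+1}-x_d\|$. Then $\E\sum_dw_d^2=\tau\bar a_j/n$. Whatever $K(j)$
is, the vectors $x_j-x_{j_0}$, $\hx_j-x_{j_0}$, and $x_j-\hx_j$ all lie in
$\mathcal Z$.

For choice (a), condition on the value of $x_{j_0}$ and let
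$h(u):=D(x_{j_0}+u,x_{j_0})$. By \eqref{eq:standard},
\[
\|\varepsilon_j\|^2\le2\|\nabla h(x_j-x_{j_0})\|^2+2\|\nabla h(\hx_j-x_{j_0})\|^2
\le8L\max_{u\in\mathcal Z}h(u).
\]
Lemma~\ref{lem:general} gives the claim, because $8\cdot41400\le600^2$. For
choice (b), apply Lemma~\ref{lem:matrix} to
$\|\varepsilon_j\|^2\le2LD(x_j,\hx_j)\le L(x_j-\hx_j)^TM(x_j-\hx_j)$. For
choice (c), use
$\|\varepsilon_j\|^2\le(\Lres\sum_dw_d)^2\le\Lres^2\tau\sum_dw_d^2$.

Lemma~\ref{lem:matrix} with $M=I$, and with $1$ and $\tau/n$ in place of $L$
and $\beta$, also gives
\[
\E\|x_j-\hx_j\|^2\le(1+\sqrt{\tau/n})^2(\tau/n)\,\bar a_j\le4\lambda^2\bar a_j .
\]
By convexity, $D(x_j,\hx_j)\le\langle\varepsilon_j,x_j-\hx_j\rangle$. The
Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:errors}
\E\langle\varepsilon_j,\Delta_j\rangle\le\frac\sigma2(a_j+\bar a_j),\qquad
\E D(x_j,\hx_j)\le2\lambda\sigma\bar a_j .
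\end{equation}

Next we derive a one-step recursion. Averaging over $i(j)$, and using
\eqref{eq:standard} and the separability of $g$, we have
\[
n\bigl(\E[F(x_{j+1})\mid\F_j]-F(x_j)\bigr)\le
\langle\nabla f(x_j),\Delta_j\rangle+\tfrac12\|\Delta_j\|^2
+g(\bar x_{j+1})-g(x_j).
\]
The objective in \eqref{eq:xbar} is strongly convex with modulus $1/\gamma$.
Comparing its values at $\bar x_{j+1}$ and at an arbitrary $z$, we deduce that
\begin{multline}\label{eq:onestep}
n\bigl(\E[F(x_{j+1})\mid\F_j]-F(x_j)\bigr)
+\frac{\|\bar x_{j+1}-z\|^2-\|x_j-z\|^2}{2\gamma}\\
\le\langle\nabla f(\hx_j),z-x_j\rangle+g(z)-g(x_j)
-\frac{\gamma^{-1}-1}2\|\Delta_j\|^2+\langle\varepsilon_j,\Delta_j\rangle .
\end{multline}
Let $F_j:=\E F(x_j)-F^*$ and $r_j:=\E\|x_j-\PS(x_j)\|^2$. Take $z=x_j$ and
drop the second term on the left, which is then nonnegative. Since
$\gamma^{-1}-1\ge21\sigma$, we get from \eqref{eq:errors} that
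\begin{equation}\label{eq:descent}
n(F_{j+1}-F_j)\le-10\sigma a_j+\tfrac12\sigma\bar a_j .
\end{equation}
Now take $z=\PS(x_j)$. We have
\begin{gather*}
\|\bar x_{j+1}-z\|^2-\|x_j-z\|^2
=n\bigl(\E[\|x_{j+1}-z\|^2\mid\F_j]-\|x_j-z\|^2\bigr),\\
\langle\nabla f(\hx_j),z-x_j\rangle\le f(z)-f(x_j)+D(x_j,\hx_j),
\end{gather*}
the second by convexity. Since $\|x_{j+1}-\PS(x_{j+1})\|\le\|x_{j+1}-z\|$, it
follows that
\[
n(F_{j+1}-F_j)+\frac n{2\gamma}(r_{j+1}-r_j)
\le-F_j-10\sigma a_j+\tfrac12\sigma\bar a_j+2\lambda\sigma\bar a_j .
\]
Add $\lambda-1$ times \eqref{eq:descent}. With
$V_j:=\lambda F_j+r_j/(2\gamma)$, the result is
\begin{equation}\label{eq:V}
n(V_{j+1}-V_j)\le-F_j-\tfrac52\lambda\sigma(4a_j-\bar a_j).
\end{equation}

To prove the sublinear rate, set
\[
G_j:=F_j+\frac\sigma{2n}\sum_{s=1}^\tau\frac{\tau+1-s}\tau\,a_{j-s}.
\]
Then $n(G_{j+1}-G_j)=n(F_{j+1}-F_j)+\frac12\sigma(a_j-\bar a_j)\le0$ by
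\eqref{eq:descent}. Also $F_j\le G_j\le F_j+\frac12\lambda\sigma\bar a_j$, so
\eqref{eq:V} gives
\[
n(V_{j+1}-V_j)\le-G_j-\lambda\sigma(10a_j-3\bar a_j).
\]
Since $\sum_{d<j}\bar a_d\le\sum_{d<j}a_d$, summation yields
$nV_j+jG_j\le nV_0$. Hence $(\lambda n+j)F_j\le nV_0$, which is
\eqref{eq:sublinear}.

Finally, suppose that \eqref{eq:osc} holds, and let
$q:=l/(n(\lambda l+\gamma^{-1}))$. Then $F_j\ge nqV_j$, so \eqref{eq:V}
implies that
\[
(1-q)^{-j}V_j\le V_0-\frac{5\lambda\sigma}{2n}
\sum_{d<j}(1-q)^{-d-1}(4a_d-\bar a_d).
\]
We have $q\le1/(\lambda n)$, $\tau\le\lambda n$, and $\lambda n\ge2$, so
$(1-q)^{-\tau}\le4$. Consequently
$\sum_{d<j}(1-q)^{-d}\bar a_d\le4\sum_{d<j}(1-q)^{-d}a_d$, and the sum above
is nonnegative. This proves $V_j\le(1-q)^jV_0$, which is \eqref{eq:linear}.
\qed

\subsection{Proof of Corollary~\ref{cor:main}}\label{app:cor}

In the first case of \eqref{eq:tau}, choice (a) gives
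$\sigma^2\le0.0018(1+\beta)<21^{-2}$. In the second, choice (b) gives
$\sigma\le500^{-1/2}+500^{-1}<1/21$. Thus $\gamma=1/2$ satisfies
\eqref{eq:gamma}. In both cases $\tau\le n$ by \eqref{eq:order}. Substitute
$\gamma=1/2$ and $\lambda=1$ into \eqref{eq:linear} and \eqref{eq:sublinear}.
\qed

\subsection{Proof of Proposition~\ref{prop:quad}}

Let $x_0$ be a unit eigenvector of $Q$ with eigenvalue $\mu$. Set
$u_j:=\E\langle x_0,x_j\rangle$ and $\kappa:=\gamma\mu/(n\Lmax)$. Then
$u_{j+1}=u_j-\kappa u_{j-\tau}$ for $j\ge0$, where $u_j=1$ for $j\le0$.
Jensen's inequality gives $\E F(x_j)\ge u_j^2F(x_0)$.

If $\gamma\beta<\pi/2$, take $\mu=l$, so that $\kappa\le\pi l/(2\tau L)$. By
induction, $1-\kappa j\le u_j\le1$ for $0\le j\le1/(2\kappa)$. This gives the
second alternative.

If $\gamma\beta\ge\pi/2$, take $\mu=L$, so that $\kappa\ge\pi/(2\tau)$. By
\cite{LM}, all roots of $z^{\tau+1}-z^\tau+\kappa$ lie in the open unit disk
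if and only if $0<\kappa<2\sin(\pi/(4\tau+2))$. This condition fails, so
$p(z):=1-z+\kappa z^{\tau+1}$ has a root $z_0\notin\{0,1\}$ with $|z_0|\le1$.
The recursion gives
\[
\sum_{j\ge0}u_jz^j=\frac1{1-z}\Bigl(1-\frac{\kappa z}{p(z)}\Bigr),
\]
which has a pole at $z_0$. If $u_j\to0$, the series would be analytic in the
open disk and $o(1/(1-|z|))$ as $|z|\to1$, which excludes such a pole. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The coordinates form a chain of blocks. In a typical block, the scheduler
directs $k$ successive batches of updates to coordinates that it chooses in
the light of the earlier draws. Afterward, one sign vector is aligned with a
constant fraction of every batch, so the effects of the $k$ batches add up
linearly. By choosing which of these updates to reveal, the scheduler directs
the updates in the next block, at a larger scale.

Throughout, $n$ is large in terms of $\gamma_0$, and
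\[
k:=\Bigl\lfloor\frac{c_0\log\log n}{(\log\log\log n)^2}\Bigr\rfloor,\qquad
B:=k^3,\qquad c:=\frac{2^{18}}{\gamma_0k}\le1,\qquad L_0:=c^22^B\ge1,
\]
where $c_0>0$ is a small absolute constant fixed below.

\medskip\noindent
\emph{Step 1: Blocks.}
A block has a \emph{depth} $k'\in\{1,k\}$ and a \emph{width} $W\ge k^2$. Let
\[
U:=\{1,\dotsc,W\}\times\{1,\dotsc,B\}^{k'},\qquad N:=|U|=WB^{k'}.
\]
For $0\le q\le k'$, a \emph{$q$-cell} is a set of $B^q$ elements of $U$ that
agree except in their last $q$ entries. The $W$ cells with $q=k'$ are called
\emph{top cells}. Set $\nu_q:=(B^q/N)^{1/2}\le1/k$.

For $\theta\in\{\pm1\}^U$ and $1\le q\le k'$, let $[\theta]_q$ be the set of
sign vectors that equal $\theta$ or $-\theta$ on each $(q-1)$-cell. We call
these sets the \emph{nodes} of level $q$. Note that
$[\theta]_{q+1}\subset[\theta]_q$. Level $q$ has $2^{N-N/B^{q-1}}$ nodes, so
there is one node of level $1$, and there are fewer than $2^N$ nodes in all.

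The block has one coordinate for each triple $(J,G,a)$. Here $J$ is a node of
some level $q$, $G$ is a $q$-cell, and $a\in\R^U$ agrees with a member of $J$
on $G$ and vanishes elsewhere. For each pair $(J,G)$ there are $2^B$ choices
of $a$. We define two kinds of vectors on these coordinates.
\begin{itemize}
\item For a node $J$ of level $q$, the vector $o^J$ equals $\nu_q$ on the
coordinates $(J,\cdot,\cdot)$ and is zero elsewhere.
\item Let $\theta\in\{\pm1\}^U$ and let $\mathcal C$ be a set of top cells. At
a coordinate $(J,G,a)$ of level $q$, the vector $y^{\theta,\mathcal C}$ equals
$\nu_qB^{-q}\langle a,\theta\rangle$ if $\theta\in J$ and $G$ lies in a member
of $\mathcal C$. Otherwise it is zero.
\end{itemize}
The level-$q$ entries of $y^{\theta,\mathcal C}$ are at most $\nu_q$. If
$\theta\in J$ and $a$ is uniform among its $2^B$ values, then
$\langle a,\theta\rangle$ is $B^{q-1}$ times a sum of $B$ independent signs.
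Hence
\begin{equation}\label{eq:norms}
\|c\,o^J\|^2=L_0,\qquad\|y^{\theta,\mathcal C}\|^2\le k2^B/B\le L_0 .
\end{equation}

\begin{lemma}\label{lem:chi}
On the coordinate space of a block, there is a closed convex function
$\chi\ge0$ such that $\chi(0)=0$, $\chi(y^{\theta,\mathcal C})\le3$ for all
$\theta$ and $\mathcal C$, and
\[
\chi(y)+\chi(y')\ge2\chi\Bigl(\frac{y+y'}2\Bigr)+\frac1{32}\|y-y'\|_\infty^2
\quad\text{for all }y,y'.
\]
\end{lemma}

\begin{proof}
For $u\in\R^U$, let $\Phi(u):=N^{-1}\sum_{b\in U}\log\cosh(\sqrt N(u)_b)$.
Then
\[
\|\nabla\Phi\|_\infty\le N^{-1/2},\qquad\nabla^2\Phi\preceq I,\qquad
\Phi(u)\ge N^{-1/2}\|u\|_1-1 .
\]
In particular, $\Phi$ is $1$-Lipschitz. For a node $J$, put
\[
u_J(x):=\sum_{G,a}(x)_{(J,G,a)}\frac a{\|a\|},\qquad
\omega_J(x):=e^{-k}k^2\|u_J(x)\|^2 .
\]
With $\mathcal J$ ranging over all sets of nodes, define
\[
Z:=\sum_{\mathcal J}\Bigl(\prod_{J\in\mathcal J}\omega_J\Bigr)
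\exp\Bigl(k^2\Phi\Bigl(\sum_{J\in\mathcal J}u_J\Bigr)\Bigr),\qquad
\Psi:=k^{-2}\log Z .
\]
The empty set contributes $1$ to $Z$, so $\Psi\ge0=\Psi(0)$.

Given $\theta$ and $x$, keep only the term in which $\mathcal J$ consists of
those nodes $J$ among $[\theta]_1,\dotsc,[\theta]_{k'}$ that have
$\|u_J\|>1/k$. The product of their weights $\omega_J$ is at least
$e^{-k^2}$. The omitted nodes change $\Phi$ by at most $1$. With
$u:=\sum_qu_{[\theta]_q}(x)$, we get
\begin{equation}\label{eq:Psilower}
\Psi(x)\ge\Phi(u)-2\ge N^{-1/2}\|u\|_1-3\ge
\langle y^{\theta,\mathcal C},x\rangle-3 .
\end{equation}
The last step holds because $\langle y^{\theta,\mathcal C},x\rangle$ is the
sum of $N^{-1/2}(\theta)_b(u)_b$ over the elements $b$ of the cells in
$\mathcal C$.

Now let primes denote derivatives along one coordinate $(J,G,a)$, of level
$q$. Split $Z=Z_0+\omega_JZ_1$ according to whether $J\in\mathcal J$. Then
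$Z_0'=0$. The derivative of $\Phi$ along $a/\|a\|$ is at most $\nu_q\le1/k$ in
absolute value, so $|Z_1'|\le kZ_1$ and $Z_1''\le2k^2Z_1$. If
$\|u_J\|\le1/k$, then $Z_1\le e^kZ_0$; otherwise $\omega_J\ge e^{-k}$. In both
cases $Z_1\le e^kZ$, and hence $\omega_J''Z_1\le2k^2Z$. From
$(\omega_J')^2\le2\omega_J\omega_J''$ and $\omega_JZ_1\le Z$, we get
$|\omega_J'|Z_1\le2kZ$. Altogether,
\[
Z''=\omega_J''Z_1+2\omega_J'Z_1'+\omega_JZ_1''\le8k^2Z,\qquad
\Psi''\le\frac{Z''}{k^2Z}\le8 .
\]

Let $\chi(y):=\sup_x\{\langle y,x\rangle-\Psi(x)\}$. This function is closed
and convex, whether or not $\Psi$ is convex. We have $\chi\ge0=\chi(0)$, and
\eqref{eq:Psilower} gives $\chi(y^{\theta,\mathcal C})\le3$. For all $x$, $i$,
and $t$,
\begin{align*}
\chi(y)+\chi(y')&\ge\langle y,x+te_i\rangle+\langle y',x-te_i\rangle
-\Psi(x+te_i)-\Psi(x-te_i)\\
&\ge\langle y+y',x\rangle-2\Psi(x)+t(y-y')_i-8t^2 .
\end{align*}
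Taking the supremum over $x$, $i$, and $t$ completes the proof.
\end{proof}

\noindent
\emph{Step 2: The chain.}
Let $P:=\lceil\log_2k\rceil$ and $R:=4^B(P+1)+1$. For $r=1,\dotsc,R$, let $p$
be the remainder of $r-1$ modulo $P+1$. Block $r$ has depth $k_r:=1$ if $p=0$,
and $k_r:=k$ otherwise. Its width is $W_r:=8k^4(16B^k)^{P-p}$. Define scales
by $s_1:=1$ and $s_{r+1}:=4k_rs_r/k$. Over one period the scale grows by the
factor $4^{P+1}/k\ge2^{P+1}$, so
\begin{equation}\label{eq:sR}
s_R\ge2^{R-1}.
\end{equation}

Every block has $\log N=O(k\log^2k)$ and at most $N2^{N+B}$ coordinates. The
total number of coordinates is therefore at most $\exp\exp(O(k\log^2k))$. We
fix $c_0$ so small that this number is at most $n$. The coordinates of $\R^n$
that belong to no block will stay at zero. We regard vectors on a block as
vectors in $\R^n$ by padding with zeros.

Block $r+1$ has fewer than $2^{W_r/16}$ nodes, since it has either one node or
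$N=W_r/16$. To each node $J$ of block $r+1$ we assign a set $\mathcal C(J)$ of
$W_r/2$ top cells of block $r$, in such a way that
\begin{equation}\label{eq:code}
|\mathcal C(J)\setminus\mathcal C(J')|\ge W_r/8\quad\text{for }J\ne J'.
\end{equation}
This is possible by the Gilbert--Varshamov argument. By Hoeffding's
inequality, a Hamming ball of radius $W_r/8$ contains at most a fraction
$e^{-W_r/16}$ of the binary words of length $W_r/2$. A greedy choice thus
gives at least $e^{W_r/16}$ words at mutual distance at least $W_r/8$. Append
to each word its complement, and take supports.

\medskip\noindent
\emph{Step 3: The objective.}
For $r<R$, let $\mathcal V_r$ consist of $0$ and all vectors
$y^{\theta,\mathcal C(J)}-c\,o^J$, where $\theta$ is a sign vector of block
$r$ and $J$ is a node of block $r+1$. We call $J$ the \emph{label} of such a
vector. For $v=y-c\sum_Jp_Jo^J$, with $y$ on block $r$ and $J$ ranging over
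the nodes of block $r+1$, set
\[
\rho(v):=\chi(y)+\sum_Jp_J^2+\|v\|^2/L_0 .
\]
Then $\rho$ is closed and convex, and $\rho\ge0=\rho(0)$. By \eqref{eq:norms},
Lemma~\ref{lem:chi}, and the identity
$-y^{\theta,\mathcal C}=y^{-\theta,\mathcal C}$, we have $\rho\le6$ on
$\conv(\pm\mathcal V_r)$. The vectors $c\,o^J$ have disjoint supports and
entries in $[0,1]$, so on this set
\begin{equation}\label{eq:mid}
\rho(v)+\rho(v')-2\rho\Bigl(\frac{v+v'}2\Bigr)\ge
\max\Bigl(\frac{\|v-v'\|_\infty^2}{32},\frac{\|v-v'\|^2}{2L_0}\Bigr).
\end{equation}
Define the convex function
\[
\varphi_r(x):=\max_{v\in\conv\mathcal V_r}\ \langle v,x\rangle-\rho(v/3),
\]
which depends only on blocks $r$ and $r+1$. The maximizer is unique, so it
equals $\nabla\varphi_r(x)$. We need three properties.
\begin{itemize}
\item[(i)] We have $\varphi_r\ge0=\varphi_r(0)$, and hence
$\nabla\varphi_r(0)=0$.
\item[(ii)] The gradient has coordinate Lipschitz constant at most $144$ and
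Lipschitz constant at most $9L_0$. To see this, let $v$ and $v'$ be the
maximizers at $x$ and $x'$, and compare each of them with $(v+v')/2$. By
\eqref{eq:mid},
\[
\tfrac12\langle v-v',x-x'\rangle\ge
\max\Bigl(\frac{\|v-v'\|_\infty^2}{288},\frac{\|v-v'\|^2}{18L_0}\Bigr).
\]
\item[(iii)] Suppose that $v'\in\mathcal V_r$ has label $J$, and that
$\langle v'-v'',x\rangle>6$ for every $v''\in\mathcal V_r$ that is zero or has
another label. Then $\nabla\varphi_r(x)$ equals $-c\,o^J$ on block $r+1$.
Indeed, write the maximizer $v$ as a convex combination of $\mathcal V_r$, and
suppose that such a $v''$ has weight $\epsilon>0$. Then $v+\epsilon(v'-v'')$
is feasible. Since $(v+v'-v'')/3\in\conv(\pm\mathcal V_r)$, convexity shows
that this move raises $\rho(\cdot/3)$ by at most $6\epsilon$. It raises the
linear term by more than $6\epsilon$, a contradiction.
\end{itemize}

Let $J_0$ be the only node of block $1$. We take $x_0:=0$ and
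\[
F(x)=f(x):=\frac12\|x\|^2+\frac12\bigl(1-c\langle o^{J_0},x\rangle\bigr)^2
+\sum_{r=1}^{R-1}s_{r+1}^2\,\varphi_r(x/s_{r+1}).
\]
This function is $1$-strongly convex, with $F(x)\ge\frac12\|x\|^2$ and
$0\le F^*\le F(0)=\frac12$. The terms with even $r$ involve disjoint sets of
coordinates, as do those with odd $r$. By (ii) and \eqref{eq:norms}, we have
$1\le\Lmax\le290$ and $L\le20L_0$.

\medskip\noindent
\emph{Step 4: The schedule.}
Let $m:=\lceil32n/2^B\rceil\le33n/2^B$ and $\tau:=2km$. Then
\[
\beta\le66k2^{-B}\cdot20L_0=\frac{1320\cdot2^{36}}{\gamma_0^2k},
\]
which gives \eqref{eq:taulower}. Write
$\alpha:=\gamma/\Lmax\ge\gamma_0/290$.

The run consists of stages $r=1,\dotsc,R$. Stage $r$ consists of phases
$q=1,\dotsc,k_r$, of $m$ iterations each. Phase $q$ has a \emph{current node}
$J_q$ of level $q$ in block $r$, and $J_1$ is the only node of level $1$. We
will choose the reads so that, throughout this phase,
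\begin{equation}\label{eq:invariant}
\nabla f(\hx_j)\ \text{ equals }\ -s_rc\,o^{J_q}\ \text{ on blocks }r,\dotsc,R .
\end{equation}

We first describe what the scheduler records during a stage in which
\eqref{eq:invariant} holds. For each $q$-cell $G$, it \emph{marks} the first
update of phase $q$ whose coordinate has the form $(J_q,G,a)$, if there is
one. This is the first nonzero update of that coordinate, and its increment is
$\alpha s_rc\nu_q$. The phase \emph{fails} if more than $1/16$ of the
$q$-cells have no marked update. After a failure, the scheduler sets
$K(j)=\emptyset$ for the rest of the run.

If the phase does not fail, the scheduler picks $\theta^q\in J_q$ that agrees
with $a$ on $G$ for every marked $(J_q,G,a)$. Such a vector exists because
membership of $J_q$ is a separate condition on each $q$-cell. If $q<k_r$, the
next node is $J_{q+1}:=[\theta^q]_{q+1}\subset J_q$.

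At the end of the stage, the vector $\theta:=\theta^{k_r}$ lies in every
$J_q$. It equals $a$ or $-a$ on $G$ for every marked $(J_q,G,a)$ of the stage.
Call the marked update \emph{good} if the sign is positive, and give it the
\emph{mass} $\nu_q^2$. Reversing $\theta$ on a top cell keeps it in every
$J_q$ and exchanges the good and the other marked updates within that cell. We
can therefore arrange that, within each top cell, good updates carry at least
half of the marked mass.

If every cell had a marked update, each top cell would carry mass $k_r/W_r$.
The cells without one account for mass at most $k_r/16$ in total. Hence
\begin{equation}\label{eq:mass}
\text{any $W_r/8$ top cells contain good updates of total mass at least }k_r/32 .
\end{equation}

We now specify the reads in phase $q$ of stage $r$, and prove
\eqref{eq:invariant} by induction on $j$. A read misses all nonzero updates to
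block $r$. If $r>1$, it also misses all nonzero updates to block $r-1$, except
the good updates of stage $r-1$ within the top cells $\mathcal C(J_q)$. It
misses nothing else. By the induction hypothesis, no block receives a nonzero
update before its own stage. Thus the missed updates belong to stages $r-1$
and $r$, and are at most $\tau$ iterations old. The set $K(j)$ is determined
by the earlier indices, so Assumption~\ref{ass:K} holds. Each component is
read at its current value, or just before or just after its first nonzero
update, which proves the last sentence of the theorem.

The vector $\hx_j$ vanishes on blocks $r,\dotsc,R$. By (i), only one term of
$f$ contributes to the gradient on these blocks. For $r=1$ it is the second
term, and \eqref{eq:invariant} follows. For $r>1$ the contribution is
$s_r\nabla\varphi_{r-1}(\hx_j/s_r)$. Let $\theta$ be the final sign vector of
stage $r-1$, and let $v':=y^{\theta,\mathcal C(J_q)}-c\,o^{J_q}$. At the
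coordinate of a revealed good update of level $q'$, the entry of $v'$ is
$\nu_{q'}$, which is the largest entry possible in $\mathcal V_{r-1}$. A
vector with another label $J'$ vanishes at that coordinate unless its top cell
lies in $\mathcal C(J')$. By \eqref{eq:code} and \eqref{eq:mass}, every
$v''\in\mathcal V_{r-1}$ that is zero or has another label satisfies
\[
\Bigl\langle v'-v'',\frac{\hx_j}{s_r}\Bigr\rangle
\ge\frac{\alpha s_{r-1}c}{s_r}\cdot\frac{k_{r-1}}{32}
=\frac{\alpha ck}{128}\ge\frac{2^{18}}{290\cdot128}>6 .
\]
Property (iii) now gives \eqref{eq:invariant}.

\medskip\noindent
\emph{Step 5: The final error.}
Condition on the history before a phase $q$, with no failure so far. Let
$N_q\ge W_r\ge8k^4$ be the number of $q$-cells. The probability that a given
set of more than $N_q/16$ cells receives no marked update is at most
$\exp(-m2^BN_q/(16n))\le e^{-2N_q}$. By a union bound over at most $2^{N_q}$
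sets, the phase fails with probability at most $e^{-8k^4}$. Since
$\log R=O(k^3)$, the probability that some phase fails is at most
$Rke^{-8k^4}\le1/\log n$.

Let $j^*:=m\sum_rk_r$. Then $n\log^2n\le2^Bn\le j^*\le Rn$. Suppose that no
phase fails. Block $R$ has depth $1$, all its increments are nonnegative, and
its marked updates have total mass at least $15/16$. Using \eqref{eq:sR} and
$\alpha c\ge900/k$, we conclude that
\[
F(x_{j^*})-F^*\ge\frac{15}{32}(\alpha cs_R)^2-\frac12
\ge\frac{4^R}{k^2}\ge e^R\ge e^{j^*/n}.
\]
This completes the proof. \qed

\end{document}
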